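\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Nematic Drops with Oblique Anchoring:\\ Boojums and the Equatorial Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a three-dimensional nematic ball whose surface favors a fixed angle $\alpha$ between the director and the normal, through the Rapini--Papoular energy with strength $w$. We show that if $w$ is large and $\cos\alpha\,\ln w$ is small, then the global minimizer is unique up to rotation and is the configuration observed by Volovik and Lavrentovich: two polar boojums, a surface disclination ring on the equator, and no interior defect. No symmetry is assumed. If $\cos\alpha\,\ln w$ is large, the ring collapses. The proof uses the rotations of a symmetric solution as a field of extremals, which reduces global minimality to a scalar inequality in the meridian plane.
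\end{abstract}

\section{Introduction}

This paper concerns the ground states of a nematic drop whose surface favors an oblique orientation of the director. In such drops Volovik and Lavrentovich \cite{VL} observed two point defects (boojums) at the poles and a disclination ring along the equator. Their experiment motivated the thin-film model of Alama, Bronsard and Golovaty \cite{ABG}, whose heavy and light boojums resemble a cross-section of this configuration. At the end of \cite{ABG} it is suggested that, for angles close to $\pi/2$, three-dimensional minimizers be sought among fields with axial and inversion symmetry. We determine, up to a constant factor in $\ln w$, how large the anchoring strength $w$ can be for the true minimizers to have these symmetries, and we identify the minimizers.

Let $\Omega\subset\R^3$ be the unit ball, with boundary $\Gamma$ and exterior normal $\nu$. For $n\in H^1(\Omega;\Sp^2)$ and $c=\cos\alpha$ the energy is
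\begin{equation}\label{E}
E_{c,w}(n)=\frac12\int_\Omega|\nabla n|^2\,dx+\frac w4\int_\Gamma\big((n\cdot\nu)^2-c^2\big)^2dS .
\end{equation}
The surface term is the Rapini--Papoular energy from which the model of \cite{ABG} is derived. It vanishes on the two cones $n\cdot\nu=\pm c$, and a surface disclination is a curve across which $n$ passes from one cone to the other. As in \cite{ABS}, one expects such a curve to cost about $c^2\ln w$ per unit length, while tilting the director the right way in each hemisphere gains about $c$. So the relevant parameter is $c\ln w$.

We use cylindrical coordinates $(\rho,z)$ and spherical coordinates $(r,\beta)$, where $\beta$ is the colatitude. A \emph{monotone state} is a map, smooth on $\overline\Omega$, of the form
\begin{equation}\label{state}
n_\psi=\cos\psi\,e_3-\sin\psi\,e_\rho=\cos\theta\,e_r-\sin\theta\,e_\beta,\qquad\theta=\beta+\psi,
\end{equation}
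where $\psi(\rho,z)$ is odd in $z$, vanishes on the axis, and $\theta_\beta>0$. It has axial and inversion symmetry, and $n_\psi\cdot\nu=\cos\theta$ vanishes exactly on the equator of $\Gamma$.

\begin{theorem}\label{main}
There are constants $\delta_*,w_*,K_*>0$ such that the following holds for $w\ge w_*$.
\begin{itemize}
\item[(a)] If $0\le c\ln w\le\delta_*$, the minimizers of $E_{c,w}$ in $H^1(\Omega;\Sp^2)$ are exactly the rotations $Rn_*(R^{-1}x)$, $R\in SO(3)$, of one monotone state $n_*$.

If $w\to\infty$ in this range, then $n_*\to n_0$ locally uniformly in $\overline\Omega\setminus\{\pm e_3\}$. Here $n_0$ is a harmonic map tangent to $\Gamma$, whose only singularities are half-hedgehogs at the poles. If also $c^3w\to\infty$, then
\[
c^{-1}\,n_*\cdot\nu\to\operatorname{sign}z\quad\text{locally uniformly on }\Gamma\cap\{0<|z|<1\}.
\]
\item[(b)] If $0<c\le\frac12$, every minimizer satisfies
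\[
\min\big\{|\Gamma\cap\{n\cdot\nu\ge0\}|,\ |\Gamma\cap\{n\cdot\nu<0\}|\big\}\le\frac{K_*}{c\ln w}.
\]
In particular, the conclusion of (a) fails when $c\ln w>K_*/2\pi$.
\end{itemize}
\end{theorem}

Thus for nearly tangential anchoring the Volovik--Lavrentovich configuration is the ground state for $c^{-3}\ll w\le e^{\delta_*/c}$, and the exponential scale is optimal. We do not find the best constant $\delta_*$, and part (a) does not cover angles far from $\pi/2$.

The theorem has a consequence in the Landau--de Gennes theory. Let $f_{LdG}\ge0$ be the usual quartic potential, vanishing exactly on the tensors $n\otimes n-\frac13I$, $n\in\Sp^2$.

\begin{corollary}\label{LdG}
Fix $c,w$ as in (a), and let $Q_\epsilon$ minimize
\[
\int_\Omega\Big(\tfrac14|\nabla Q|^2+\epsilon^{-2}f_{LdG}(Q)\Big)+\frac w4\int_\Gamma\big(Q\nu\cdot\nu+\tfrac13-c^2\big)^2 .
\]
Then, after suitable rotations, $Q_\epsilon\to n_*\otimes n_*-\frac13I$ in $H^1(\Omega)$ as $\epsilon\to0$.
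\end{corollary}

For strong normal anchoring the minimizer in the ball is the hedgehog \cite{BCL,Lin}. The closest work to ours is that of Bronsard, Colinet and Stantejsky \cite{BCS} on strong tangential anchoring. They prove that minimizers have finitely many defects, obtain symmetry under additional hypotheses, and raise the questions of weak and of oblique anchoring. Tai and Yu \cite{TY} classify the tangential boojums. The Saturn ring around a colloid is constructed in \cite{ABGL} within a symmetric class. For recent experiments and simulations with conical anchoring, see \cite{Ru}.

Our method belongs to the classical theory of fields of extremals \cite{GH}, and it estimates the energy by a Jacobian as in \cite{BCL,Lin}. Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} recently proved the symmetry of planar skyrmions by a calibration of a related kind, built from the solution of an ordinary differential equation. Here the profile solves a partial differential equation with several length scales, and competitors may have point singularities.

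In Section 2 we reduce minimality to a scalar inequality. In Section 3 we treat the limiting bipolar field $n_0$. In Section 4 we construct $n_*$ and estimate it away from the defect cores, and Section 5 deals with the core of a boojum. In Section 6 we add the ring and complete the proofs.

\medskip
\noindent\emph{Conventions.} The letters $\kappa$ and $K$ denote small and large positive constants. From Section 3 on, these and the constants in $\lesssim$, $\approx$, $O(\cdot)$ are independent of $c$ and $w$. We write $\Delta_d=\partial_\rho^2+\frac{d-2}\rho\partial_\rho+\partial_z^2$ for the axisymmetric Laplacian of $\R^d$. Since $(\Delta_3-\rho^{-2})(\rho f)=\rho\Delta_5f$, the quotient $\psi/\rho$ below solves an equation with smooth coefficients in $\R^5$. Near the axis, elliptic estimates and maximum principles are applied to such quotients.

\section{Energy lower bound}

Let $F(\theta)=\frac w4(\cos^2\theta-c^2)^2$. The map \eqref{state} has $|\nabla n_\psi|^2=|\nabla\psi|^2+\rho^{-2}\sin^2\psi$, and the Euler--Lagrange equations are
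\begin{equation}\label{EL}
\Delta_3\psi=\frac{\sin2\psi}{2\rho^2}\ \text{ in }\Omega,\qquad\psi_r=-F'(\theta)\ \text{ on }\Gamma .
\end{equation}
We set
\[
A=\theta_\beta,\qquad B=\frac{\sin\theta}{\sin\beta}=\cos\psi+\sin\psi\cot\beta,\qquad N=A^2+B^2-2AB\cos\psi .
\]
Differentiating \eqref{EL} in $\beta$ gives
\begin{equation}\label{Aeq}
-\Delta_3A+\frac{2\cos^2\psi}{\rho^2}A=\frac{2B\cos\psi}{\rho^2}\ \text{ in }\Omega,\qquad A_r+F''(\theta)A=0\ \text{ on }\Gamma.
\end{equation}
Let $\mathcal Q=\{\rho>0,\ z>0,\ r<1\}$ be the meridian quarter disk.

\begin{proposition}\label{field}
Let $n_\psi$ be a monotone state solving \eqref{EL}. Suppose that for some $\delta>0$,
\begin{equation}\label{H}
\int_{\mathcal Q}\frac N\rho\,f\,d\rho\,dz\le(1-\delta)\int_{\mathcal Q}AB\,|\nabla f|\,d\rho\,dz
\end{equation}
for all smooth $f\ge0$ on $\overline{\mathcal Q}$ which vanish near the axis. Then the minimizers of $E_{c,w}$ are exactly the rotations of $n_\psi$.
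\end{proposition}

The proof applies to any anchoring density which is a smooth even function of $n\cdot\nu$.

\begin{proof}
For $a\in\Sp^2$ let $n^a$ be the rotation of $n_\psi$ with axis $a$. In polar coordinates about $\omega=x/r$, the map $a\mapsto n^a(x)$ is $b\mapsto\theta(r,b)$. It is therefore a diffeomorphism of $\Sp^2$, with singular values $A,B>0$, and it depends smoothly on $x\in\overline\Omega$. So every competitor is $n(x)=n^{a(x)}(x)$ for a unique $a\in H^1(\Omega;\Sp^2)$.

Let $b(x)$ be the angle between $\omega$ and $a(x)$. Where $0<b<\pi$, define an orthonormal frame $(\omega,e,e')$ by $a=\cos b\,\omega-\sin b\,e$ and $e'=\omega\times e$. Put
\[
\sigma_1=e\cdot d\omega,\quad\sigma_2=e'\cdot d\omega,\quad\varpi=e'\cdot de,\quad\tau_1=\sigma_1-db,\quad\tau_2=\cos b\,\sigma_2-\sin b\,\varpi .
\]
Then $\tau_1,\tau_2$ are the components of $da$ in an oriented orthonormal frame. Functions of $(r,\beta)$ will be evaluated at $(r,b(x))$. We prove
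\begin{equation}\label{coerc}
E_{c,w}(n)-E_{c,w}(n_\psi)\ge\delta\,\mathcal E(a),\qquad\mathcal E(a)=\frac12\int_\Omega\big(A^2|\tau_1|^2+B^2|\tau_2|^2\big),
\end{equation}
where the integrand means $A^2|\nabla a|^2$ on $\{a=\pm\omega\}$. This implies the proposition. Maps which are smooth except at finitely many points are dense in $H^1(\Omega;\Sp^2)$ \cite{BZh}, so we may assume that $a$ is such a map. After composing $a$ with a generic small rotation, we may also assume that $\{a=\pm\omega\}$ is a null set.

\emph{Step 1: The terms linear in $\nabla a$.} Since $n=\cos\theta\,\omega-\sin\theta\,e$,
\begin{align}
|\nabla n|^2&=|\sigma_1-d\theta|^2+|\cos\theta\,\sigma_2-\sin\theta\,\varpi|^2\label{frame}\\
&=|A\tau_1-\psi_r\,dr-\psi_\beta\sigma_1|^2+\Big|B\tau_2-\frac{\sin\psi}{\sin b}\sigma_2\Big|^2 .\nonumber
\end{align}
With $\nabla_S,\dv_S$ acting on $\omega$, this gives
\[
\frac12\int_\Omega|\nabla n|^2=\mathcal E(a)+\int_0^1\!\!\int_{\Sp^2}\big(G+r^2A\psi_r\,b_r+A\psi_\beta\,e\cdot\nabla_Sb+B\sin\psi\,\dv_Se\big),
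\]
where $G=\frac12(r^2\psi_r^2+\psi_\beta^2+\sin^2\psi/\sin^2\beta)-A\psi_\beta-B\sin\psi\cot\beta$. From $\sin\psi\cos\theta=(B\cos\psi-1)\sin\beta$ and \eqref{EL} we find
\[
A\psi_\beta-(B\sin\psi)_\beta=N,\qquad G_\beta-(r^2A\psi_r)_r=N\cot\beta .
\]
Let the set $\{\omega:b(r\omega)<\beta\}$ have area $2\pi(1-y(r,\beta))$, and let $2\pi\ell(r,\beta)$ be the integral of $\sigma_2$ over its boundary. We integrate $\dv_Se$ by parts and use the coarea formula. We write $r^2A\psi_rb_r=\frac d{dr}[M(r,b)]-M_r$, where $M=\int_0^\beta r^2A\psi_r$. Finally we use that $\int_{\Sp^2}f(b)=2\pi(f(0)+f(\pi)+\int_0^\pi f'y)$ for any $f$. The terms on $\Gamma$ have the factor $A(\psi_r+F')=0$, and we obtain
\begin{equation}\label{Weier}
E_{c,w}(n)-E_{c,w}(n_\psi)=\mathcal E(a)-2\pi\int_0^1\!\!\int_0^\pi\frac N{\sin\beta}\,W\,d\beta\,dr,\quad W=1-y\cos\beta-\ell\sin\beta .
\end{equation}
The additive constant was fixed by taking $a\equiv e_3$, for which $W=0$.

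\emph{Step 2: $W$ is an area.} Fix a sphere without singular points, and regular values $\beta$ of $b$. We have $d\varpi=-\sigma_1\wedge\sigma_2$ and $d\sigma_2=\sigma_1\wedge\varpi$. Hence $\oint_{b=\beta}\varpi=2\pi(y+m)$, with $m$ independent of $\beta$. The forms $(\pm1-\cos b)\varpi-\sin b\,\sigma_2$ are smooth on $\{b<\pi\}$ and $\{b>0\}$ respectively, with differentials $\tau_1\wedge\tau_2\mp\sigma_1\wedge\sigma_2$. By Stokes' theorem,
\[
\int_{b<\beta}\tau_1\wedge\tau_2=2\pi\big(W+m(1-\cos\beta)\big),\qquad\int_{b>\beta}\tau_1\wedge\tau_2=-2\pi\big(W-m(1+\cos\beta)\big).
\]
So $m$, which is the degree of $a$, cancels in
\[
\mathcal A(r,\beta):=\Big(\int_{b<\beta}-\int_{b>\pi-\beta}\Big)\tau_1\wedge\tau_2=2\pi\big(W(r,\beta)+W(r,\pi-\beta)\big),\qquad\beta<\tfrac\pi2 .
\]
As $N$ is even in $z$, the right side of \eqref{Weier} is $\mathcal E(a)-\int_{\mathcal Q}\rho^{-1}N\mathcal A\,d\rho\,dz$.

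\emph{Step 3: The variation of $\mathcal A$.} Let $J=\tau_1\times\tau_2$. Then $J\cdot\nabla b=J\cdot e/r$, and $\dv J=0$ off the singular points. Let $\varsigma=\operatorname{sign}\cos b$ and $\bar b=\min(b,\pi-b)$. For $f\in C_c^\infty(\mathcal Q)$ we test $\dv J=0$ with $\varsigma\int_{\pi/2}^{\bar b}f(r,\beta)\,d\beta$. This is a smooth function of $(x,a)$ which is odd in $a$. A singular point contributes its degree times the integral of this function over $a\in\Sp^2$, which is zero. Using also the definition of $\mathcal A$, we get
\[
\iint f_r\,\mathcal A\,dr\,d\beta=\int_\Omega f(r,\bar b)\,\frac{J\cdot e}r,\qquad\iint f_\beta\,\mathcal A\,dr\,d\beta=-\int_\Omega\varsigma f(r,\bar b)\,J\cdot\omega .
\]
Thus $\mathcal A\in BV(\mathcal Q)$ and $\int_{\mathcal Q}AB|\nabla\mathcal A|\le\int_\Omega AB|J|\le\mathcal E(a)$. The trace of $\mathcal A$ on the axis is zero, so \eqref{H} applies to $\mathcal A_+$ by strict approximation. Since $N\ge0$, \eqref{coerc} follows.
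\end{proof}

\section{The bipolar field}

We now use bispherical coordinates $(\eta,\chi)$:
\[
\rho=hs,\quad z=h\sinh\eta,\qquad s=\sin\chi,\quad\zeta=\cos\chi,\quad h=(\cosh\eta+\zeta)^{-1}.
\]
The metric is $h^2(d\eta^2+d\chi^2)$, and $\mathcal Q=\{\eta>0,\ 0<\chi<\frac\pi2\}$. The axis is $\chi=0$, the sphere is $\zeta=0$, the equator is the corner $\eta=\zeta=0$, and the north pole is $\eta=\infty$. Let
\[
\eps=\frac1{\cosh\eta},\quad T=\tanh\eta,\quad\mu=\frac h\eps,\quad\lambda=h\zeta=1-\mu,\quad q=Tz\zeta,\quad\gamma=\zeta+hs^2=\eps+q .
\]
Define $\Theta\in[0,\chi]$ by $\sin\Theta=zs$, $\cos\Theta=\gamma$. Then $n_\Theta=e_\eta$ is the classical bipolar trial field, also used in \cite{BCS}. We have
\begin{gather*}
z=T\mu,\quad h_\eta=-zh,\quad h_\chi=h^2s,\quad z_\eta=h\gamma=\mu-z^2,\quad1-\zeta\gamma=\mu s^2,\quad\nabla\Theta=(hs,z),\\
\eps\partial_\beta=-s\partial_\eta+T\zeta\partial_\chi,\qquad\eps r\partial_r=T\zeta\partial_\eta+s\partial_\chi,\qquad h\partial_\rho=-zs\,\partial_\eta+\gamma\partial_\chi,\\
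\LL_d:=-h^2\Delta_d=-\partial_\eta^2+(d-2)z\,\partial_\eta-s^2\partial_\zeta^2+\big(\zeta+(d-2)\gamma\big)\partial_\zeta .
\end{gather*}
In this section, the next, and the proof of Theorem \ref{main}(a), $\nabla$ and $\dv$ refer to the flat metric $d\eta^2+d\chi^2$. Integration by parts shows that \eqref{H} holds if there is a vector field $X$, with zero normal component on $\eta=0$ and on $\zeta=0$, such that
\begin{equation}\label{cal}
-\dv X\ge j:=\frac{hN}s,\qquad|X|\le(1-\delta)\,hAB .
\end{equation}

\subsection*{Gradient bounds}

The function $\psi_0=\Theta-\rho\phi$ solves the interior equation in \eqref{EL} if and only if
\begin{equation}\label{phi}
\LL_5\phi=z+2\int_0^\phi k_t^2\,dt,\qquad k_t=\frac{\sin(\Theta-\rho t)}s .
\end{equation}
Let $\Delta_S=s^2\partial_\zeta^2-4\zeta\partial_\zeta$ be the zonal Laplacian of $\Sp^4$, and let $P=\frac14(5\zeta-2\zeta^2+\zeta^3)$. Then $P'>0$ and
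\begin{equation}\label{P}
-\Delta_SP-2P=1+\zeta(1-2\zeta)^2\ge1 .
\end{equation}
For $0\le t\le T$ we have $0\le k_t\le z\le T$. Hence $0$ and $TP$ are a subsolution and a supersolution, and \eqref{phi} has a solution $0\le\phi\le TP$. We extend it oddly in $\eta$. All its derivatives in $(\eta,\zeta)$ are bounded. We put $n_0=n_{\psi_0}$. This map is tangent to $\Gamma$, and $\psi_0-\chi=O(e^{-\eta})$, so it has a half-hedgehog at each pole.

Write $k=k_\phi$, $\xi=h\phi$, $p=\cos(s\xi)$ and $v=\sin(s\xi)/s$. From $T\eps\le\frac12$, $T^2\eps\le0.39$ and $T^2\lambda\le\eps(1-\eps)\le\frac14$ we get
\begin{equation}\label{small}
\xi\le hT=\eps z,\quad\xi\le\tfrac54T\lambda,\quad s\xi\le\tfrac5{16},\quad T\xi\le\tfrac12\zeta,\quad T\zeta\xi\le\tfrac14,\quad\xi p\le v\le\xi .
\end{equation}
We also record that $\mathcal P=\partial_\eta^2-3\partial_\eta+\Delta_S+2$ satisfies
\begin{equation}\label{sub}
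\mathcal P\big(e^{-l\eta}(\zeta+\tfrac1{10}\zeta^2)\big)\ge\tfrac15e^{-l\eta}\ \text{ for }l=0.7\text{ and }0.8,\qquad\mathcal Pe^{3\eta/2}<0 .
\end{equation}

\begin{lemma}\label{grad}
Let $U=\phi_\eta$, $V=\phi_\zeta$, $\Xi=U+T\zeta V$ and $f=\frac12(3\zeta-2\zeta^2+\zeta^3)$. Then
\[
U\ge\kappa e^{-0.7\eta}\zeta,\qquad\eps U\le\gamma\,\Xi,\qquad\Xi\le f\le1-\tfrac78(1-\zeta).
\]
\end{lemma}

\begin{proof}
We have $\LL_dh^{1-d/2}=(\frac d2-1)^2h^{1-d/2}$. So for $d\ge5$ the operator $\LL_d-2k^2$ obeys the maximum principle for functions which are $o(h^{1-d/2})$ at the poles.

At fixed $z$, the function $h^2=\frac14(1-r^2)^2+\rho^2$ increases with $\rho$. Also $k_t/h=\sin(\Theta-\rho t)/\rho$ decreases with $\rho$, because $\rho\Theta_\rho=\zeta\sin\Theta\le\Theta$. Since $\rho^{-1}\partial_\rho\Delta_5=\Delta_7\rho^{-1}\partial_\rho$, the function $-\phi_\rho/\rho=h^{-2}(zU+\gamma V)$ is a supersolution of $\LL_7-2k^2$. It is nonnegative on $\eta=0$ and $\zeta=0$. Therefore $zU+\gamma V\ge0$, which gives $\eps U\le\gamma\Xi$.

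We differentiate \eqref{phi} in $\eta$, and use $\partial_\eta k_t\ge0$ and $V\ge-zU/\gamma$:
\[
\big(\LL_5-2k^2+3h\gamma+3z^2hs^2/\gamma\big)U\ge h\gamma>0 .
\]
So $U>0$ for $\zeta>0$, and $U_\zeta>0$ on $\zeta=0$ by Hopf's lemma. Applied to the first function in \eqref{sub}, this operator differs from $-\mathcal P$ by $O(he^{-l\eta})$. That function is thus a subsolution for large $\eta$, and the lower bound on $U$ follows.

Let $\hat\partial=-\rho^{-1}\partial_\beta$ be the $z$-derivative at fixed $r$. Then $\hat\partial\Delta_5=\Delta_7\hat\partial$, $\hat\partial\phi=\Xi/(\eps h)$ and $\hat\partial h^2=-2z$. With $\xi,p,v$ computed from $t\in[0,\phi]$ in place of $\phi$,
\[
h^3\hat\partial(k_t/h)=\mu^2p+z\gamma\,\frac{\xi p-v}{s^2}+zv(h-\mu\zeta+z\xi)\le\mu^2+z\xi h\le\mu
\]
by \eqref{small}. Consequently $\eps^2(\LL_7-2k^2)\hat\partial\phi\le1+T^2+4T^2P$. On the other hand,
\[
\eps^2\LL_7\frac f{\eps h}=3(1+T^2)f+\frac{f_1+3hs^2f'}\mu,\qquad f_1=6\zeta f'-s^2f''=2+6\zeta-14\zeta^2+12\zeta^3\ge2 .
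\]
So $\eps^2(\LL_7-2k^2)(f/\eps h)\ge(3+T^2)f+f_1$. This is at least $1+T^2+4T^2P$: the difference is affine in $T^2$, is positive at $T=0$, and equals $\zeta(7-16\zeta+13\zeta^2)\ge0$ at $T=1$. Both $\Xi$ and $f$ are even in $\eta$ and vanish on $\Gamma$. Hence $\Xi\le f$.
\end{proof}

\subsection*{A calibration}

A subscript $0$ marks the quantities associated with $\psi_0$. We have
\[
\hat A:=\eps A_0=\zeta-T\xi+hs^2\Xi\ge\tfrac12\zeta,\qquad\hat B:=\eps B_0=p-T\zeta v\ge0.7,
\]
as well as $k=zp-\gamma v$ and $\cos\psi_0=\gamma p+zs^2v$. With $g=h/\eps^2$, so that $hA_0B_0=g\hat A\hat B$, define
\begin{gather*}
\mathcal V=(\zeta-T\xi)e_\chi-T\zeta\rho\nabla\phi=\hat Ae_\chi-hsU(T\zeta e_\eta+se_\chi),\\
X_0=g\big(\hat B\mathcal V-0.08\,T\zeta^2s\,e_\eta-0.01\,\zeta^3e_\chi\big).
\end{gather*}

\begin{proposition}\label{bip}
We have $-\dv X_0\ge j_0$. For each $\eta_1$ there is $\delta>0$ such that $|X_0|\le(1-\delta)hA_0B_0$ for $\eta\le\eta_1$.
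\end{proposition}

\begin{proof}
Let $l^2=s^2+T^2\zeta^2$ and $D=T\zeta V=\Xi-U$. Since $hl^2\le\eps=\gamma-q$ and $hs^2\le\gamma$, Lemma \ref{grad} gives
\begin{equation}\label{tri}
D_+\le\Xi,\qquad hs^2D_-\le qU,\qquad hl^2D_-\le q\,\Xi,\qquad hl^2U\le(hs^2+T^2\zeta)\Xi .
\end{equation}

\emph{Step 1: The norm.} Expanding the square,
\[
\frac{|X_0|^2}{g^2}=(\hat A\hat B-0.01\zeta^3)^2+(0.08\,T\zeta^2s)^2-\hat Bhs^2U\big[\hat B(2\hat A-hl^2U)-(0.02+0.16T^2)\zeta^3\big].
\]
By \eqref{small} and \eqref{tri}, $2\hat A-hl^2U\ge\zeta\big(2-(1-\eps^2)(1+\frac52\eps)\big)\ge0.3\zeta$. So the bracket is at least $0.03\zeta$. As $\hat A\hat B\ge0.35\zeta$, the first two terms add up to at most $(\hat A\hat B)^2-0.0005\zeta^4$. For $\eta\le\eta_1$ we have $\hat A\lesssim\zeta\lesssim U$, and the second assertion follows.

\emph{Step 2: The divergence.} Put $m=p+s^2v/(T\zeta)$, $I=h\int_0^\phi k_t^2\,dt$ and
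\[
y=h+2zvp-(\gamma+q)v^2+T\,\frac{\xi-vp}{s^2},\qquad L=\xi k+T\,\frac{v-\xi p}{s^2}.
\]
We use $N=(A-B\cos\psi)^2+B^2\sin^2\psi$ in the first line below, and \eqref{phi} in the second:
\begin{align*}
j_0/(gs)&=s^2(h\Xi-y)^2+\hat B^2k^2,\\
\dv(g\mathcal V)/(gs)&=-\mu+Tz\lambda-2Th\xi+2T\zeta I-h\gamma D-\lambda(1+T^2+Tz)U,\\
\mathcal V\cdot\nabla\hat B/s&=(\zeta-T\xi+hs^2D)(L+hmD)+T\lambda U\big(\eps^2\zeta v+T\zeta m(hU-z\xi)\big).
\end{align*}
Hence $j_0+\dv(g\hat B\mathcal V)=gs(\mathcal K_0+h\mathcal K_1)$, where
\begin{align*}
\mathcal K_0&=s^2y^2+\hat BH+(\zeta-T\xi)L,\qquad H=\hat Bk^2-\mu+Tz\lambda-2Th\xi+2T\zeta I,\\
\mathcal K_1&=s^2(h\Xi^2-2y\Xi+hmD^2+\Lambda D)+hT^2\zeta^2mU^2-\zeta\Lambda'U,\\
\Lambda&=-hp+T(1+\zeta\gamma)\frac{v-\xi p}{s^2}+v\Big(\frac1T-\frac\xi\zeta-\gamma\xi\Big),\\
\Lambda'&=\hat B(1+T^2+Tz)-\eps^2T\zeta v+T^2\zeta mz\xi .
\end{align*}
The other two terms of $X_0$ have divergence
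\[
gs\zeta^2\big[-0.08(1+T^2-Tz)+0.01(3-\lambda)\big]\le-0.05\,gs\zeta^2 .
\]
It remains to prove that $\mathcal K_1\le0$ and $\mathcal K_0\le0.05\zeta^2$.

\emph{Step 3: The bound on $\mathcal K_1$.} We use \eqref{small} throughout. Let $t=(\gamma+q)\xi$, so that $t\le\eps(1+T^2)z\le1.4z$. This gives $y\ge h$. Next, $-h\le\Lambda\le0$. The lower bound holds because the last two terms of $\Lambda$ are nonnegative. The upper bound follows from $v/T\le h$, $h(1-p)\le\gamma v\xi$ and $2(v-\xi p)/s^2\le\frac23\xi^3\le v\xi/\zeta$. Since $m\le1+\frac54(1-\zeta)$, Lemma \ref{grad} gives $(1+m)\Xi\le2$ and $m\Xi\le1.1$. Finally, $\Lambda'\ge Tz+0.7+0.4T^2-\frac14\eps^2\ge Tz+1.1T^2$. By \eqref{tri} and $D_-\le U\le\Xi+D_-$,
\[
hs^2D_-^2+hT^2\zeta^2U^2\le U(hl^2D_-+hT^2\zeta^2\Xi)\le T^2\zeta\,\Xi U .
\]
Therefore
\[
\mathcal K_1\le hs^2\Xi\big((1+m)\Xi-2\big)+\zeta U\big(Tz+T^2m\Xi-\Lambda'\big)\le0 .
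\]

\emph{Step 4: The bound on $\mathcal K_0$.} Let $\bar k=z-\gamma\xi$ and $\bar B=1-T\zeta\xi$. Then
\[
k\le p\bar k,\qquad\bar B-\tfrac12s^2\xi^2\le\hat B\le p\bar B,\qquad\bar B\bar k\ge z-t,\qquad I\le\int_0^\xi(z-\gamma\xi')^2d\xi'.
\]
It follows that $H\le\bar H-(1-p^3)\bar B\bar k^2$, where $\bar H=-\eps^2\mu-(z\gamma+3Th)\xi+\gamma^2\xi^2\le0$. For $s\xi\le\frac5{16}$ we have $1-p^3\ge1.4s^2\xi^2$, $v^2\ge0.96\xi^2$ and $\hat B\ge0.93\bar B$. Also $T(\xi-vp)/s^2\le\frac13\zeta\xi^2$. Thus
\[
y\le h+(2z-0.6t)\xi,\qquad\hat BH\le(\bar B-\tfrac12s^2\xi^2)\bar H-1.2s^2\xi^2(z-t)_+^2,\qquad L\le\xi\bar k+\tfrac13T\xi^3 .
\]
We multiply out, using $(2z-0.6t)^2-1.2(z-t)_+^2\le2.8z^2$, $-\bar H\le\eps^2+4z\xi$ and $\gamma+\frac13\zeta-\zeta\gamma^2\le1$. The result is
\[
\mathcal K_0\le-\lambda(\eps^2+T^2\lambda)-T\lambda(2\gamma+q)\xi+\xi^2\Big[s^2\big(2.8z^2+2z\xi-Tz+\tfrac12\eps^2\big)+3T^2\lambda+T\xi\Big].
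\]
Since $2.8z^2+2z\xi\le2.8Tz$, the bracket is at most $1.8s^2+1.66\zeta\le2.2$. So
\[
\mathcal K_0\le T^2\lambda^2(2.2x^2-2\zeta x-1)-\eps^2\lambda,\qquad x=\frac\xi{T\lambda}\in\Big[0,\frac P\zeta\Big].
\]
This is convex in $x$, and $1\le(P/\zeta)^2\le(25-9\zeta)/16$. Using $\lambda\le\eps\zeta$ and $3.23\zeta+\eps/\zeta\ge3.59\sqrt\eps$, we conclude that
\[
\mathcal K_0\le T^2\lambda^2(2.44-3.23\zeta)-\eps^2\lambda\le\zeta^2\eps^2(2.44-3.59\sqrt\eps)_+\le0.043\,\zeta^2 .\qedhere
\]
\end{proof}

\section{Isolating the defects}

In this section $\bar c:=c+w^{-1/3}$ is small.

\begin{lemma}\label{exist}
There is a monotone state solving \eqref{EL} such that, in $\mathcal Q$,
\[
-2\arctan\rho\le\psi\le\min\Big(\Theta,\ \arctan\frac\rho{1+w^{-1}-z}\Big).
\]
In particular $|\psi|\le\chi$. On $\Gamma$ we have $\theta\ge\frac1{10}$ wherever $e^\eta\le\kappa w$.
\end{lemma}

\begin{proof}
The function $\Theta$ is a supersolution, since on $\Gamma$ it has $\theta=\frac\pi2$ and $\Theta_r\ge0$. The other upper bound is a hedgehog centered at $(1+w^{-1})e_3$. At a point of $\Gamma$ at distance $R$ from this center it has $\psi_r=\sin\theta/R$ and $\cos\theta\le1/(wR)$, so $\psi_r\ge-F'(\theta)$ where $\theta\le\frac\pi2$. The function $\max(-\beta,-2\arctan\rho)$ is a maximum of two interior solutions and equals $-\beta$ on $\Gamma$, so it is a subsolution. We minimize the energy between these barriers, with $\psi=0$ on $z=0$, and reflect oddly. This gives a solution of \eqref{EL} with $\psi/\rho$ bounded, hence smooth. The bound $|\psi|\le\chi$ holds because $\rho\le\tan(\chi/2)$.

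By the strong maximum principle and Hopf's lemma, $B>0$ on $\overline\Omega$, and $\psi$ lies strictly above the subsolution off the axis. So the second variation
\[
\int\Big(|\nabla_xZ|^2+\frac{\cos2\psi}{\rho^2}Z^2\Big)dx+\int_\Gamma F''(\theta)Z^2
\]
is nonnegative for Lipschitz $Z\ge0$ vanishing for $z\le0$ and near the axis. We may take $Z=A_-$, because $A=B$ on the axis and $A\ge0$ on $z=0$. By \eqref{Aeq} the second variation is then $-\int\rho^{-2}(Z^2+2BZ\cos\psi)$. So $Z=0$, and $A>0$ by the strong maximum principle and Hopf's lemma.

If $\theta\le\frac1{10}$ at the point $\eta_0$ of $\Gamma$, then $F''\le-w/2$ for $\eta\ge\eta_0$. A test function supported in $\eta_0<\eta<\eta_0+1$ gives $we^{-2\eta_0}\lesssim e^{-\eta_0}$.
\end{proof}

From now on $\psi$ is this solution, and $n_*=n_\psi$.

\begin{lemma}\label{comp}
Let $\psi_1,\psi_2$ solve the interior equation in $\mathcal Q$, vanish on $z=0$, and satisfy $|\psi_i|\le\chi$. Let $m(\eta)>0$ satisfy $0\le m'\le m$. If $|\psi_1-\psi_2|\le m$ on $\Gamma$, then $|\psi_1-\psi_2|\lesssim m$ in $\mathcal Q$.
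\end{lemma}

\begin{proof}
The difference solves $(\LL_3+C)Z=0$ with a coefficient $C\ge-1$, since $\cos2\chi\ge-s^2$. Let $Y>0$ solve $-\Delta_{\Sp^2}Y=\frac74Y$ on the hemisphere, with $Y=1$ on its boundary. It exists because $\frac74<2$. For each $\eta_0$, the function $e^{-\eta_0/2}h^{-1/2}\cosh(\eta-\eta_0)Y$ is annihilated by $\LL_3-1$, tends to infinity with $\eta$, and is at least $\kappa m(\eta)/m(\eta_0)$. Comparison gives the bound at $\eta_0$.
\end{proof}

By interior estimates we then have $|\nabla(\psi_1-\psi_2)|\lesssim m/\zeta$, and all derivatives of $(\psi_1-\psi_2)/s$ are $O(m)$ for $\zeta\ge\frac12$. Near $\Gamma$ we use the local maximum principle \cite[Theorem 9.26]{GT} with exponent $\frac12$:
\begin{itemize}
\item[(LP)] Let $Z$ solve a uniformly elliptic linear equation with bounded coefficients and right side $O(m)$, in a unit box along $\zeta=0$. If $|Z|\le m/\zeta$, and $Z\le m$ on $\zeta=0$, then $Z\lesssim m$ in a smaller box.
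\end{itemize}
By even reflection, the boundary condition may be replaced by $Z_\chi\le0$. Lemma \ref{comp} applies to the weights
\[
m_1=c+\iota^{1/3},\qquad m_2=\iota/m_1^2\le m_1,\qquad\text{where }\iota=e^\eta/w .
\]

\begin{lemma}\label{est}
Let $u=\cos\theta$ on $\Gamma$.
\begin{itemize}
\item[(i)] For $\eta\ge0$ we have $0\le u\le c+Km_2$ and $|\psi-\psi_0|\lesssim m_1$.
\item[(ii)] For all $\eta_0,\delta>0$ there is $m_*>0$ such that $u>c$ and $|\eps r\partial_r(\psi-\psi_0)|\le\delta$ wherever $\eta\ge\eta_0$ and $m_1\le m_*$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\psi_\chi=\eps w\sin\theta\;u(u^2-c^2)$ and $\psi_{0,\chi}=T+\eps V\ge T$. For a test function $f(\eta)$, Green's formula gives
\begin{equation}\label{green}
\Big|\int(\psi_\chi-\psi_{0,\chi})f\,d\eta\Big|\le K_f\sup|\psi-\psi_0|,
\end{equation}
where the supremum is over the part of $\mathcal Q$ with $\eta\in\operatorname{supp}f$. Since $u$ increases with $\eta$, so does $u(u^2-c^2)$ once $u>c$. If $u(\eta)>c$ and $\iota\le\kappa$, we take $f$ supported in $(\eta,\eta+1)$, where $\theta\ge\frac1{10}$. This gives $u(u^2-c^2)\lesssim\iota$, which is trivial when $\iota\ge\kappa$. Hence $u-c\lesssim\min(\iota^{1/3},\iota/c^2)\lesssim m_2$, and Lemma \ref{comp} completes (i).

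Now the right side of \eqref{green} is $O(m_1)$. Taking $f$ supported in $(0,\eta_0/4)$, we find a point there with $u>c$. Beyond it $u(u^2-c^2)$ is monotone. Testing on short intervals on either side of a given point then shows that $\psi_\chi-\psi_{0,\chi}$ is uniformly small on $\Gamma$ where $m_1$ is small. Finally, $r\psi_r$ and $r\psi_{0,r}$ solve the respective linearized equations, so (LP) applies to their difference.
\end{proof}

To verify \eqref{cal} near the pole we study the \emph{slack}
\[
S(\eta,\chi)=hAB-\int_\chi^{\pi/2}j\,d\chi' .
\]
We first do so for strong anchoring. Let $\tilde\psi$ solve the interior equation, with $\tilde\psi=0$ on $z=0$ and $-2\arctan\rho\le\tilde\psi\le\Theta$. On $\Gamma$ we prescribe $\tilde\theta=\theta$ for $\eta\le1$, $\tilde\theta=\alpha$ for $\eta\ge2$, and a smooth convex combination in between. By Lemmas \ref{comp} and \ref{est},
\begin{equation}\label{tilde}
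|\tilde\psi-\psi_0|\lesssim\bar c,\qquad|\psi-\tilde\psi|\lesssim m_2 .
\end{equation}

\begin{lemma}\label{cone}
There is $\eta_0$ such that $\eps\tilde S\ge-Ke^{-\eta/5}\zeta^3$ for $\eta\ge\eta_0$ and all small $\bar c$.
\end{lemma}

\begin{proof}
Define $\psi_\alpha(\chi)$ by $\tan\frac{\psi_\alpha}2=\tan\frac\alpha2\tan\frac\chi2$. This is the known conical boojum in a half-space (see \cite{RZ}). Put $k_\alpha=\sin\psi_\alpha/s=\psi_\alpha'$, so that $1-Kc\le k_\alpha\le1$. The function $x=(\tilde\psi-\psi_\alpha)/s$ solves
\[
x_{\eta\eta}-zx_\eta+\Delta_Sx-hs^2x_\zeta+\lambda x-2\int_0^x\Big(1-\frac{\sin^2(\psi_\alpha+st)}{s^2}\Big)dt=-hk_\alpha ,
\]
with $x=-2\arctan e^{-\eta}$ on $\Gamma$. The integrand is nonnegative. For large $\eta$, \eqref{P} shows that $Ke^{-\eta}(P+\frac14)$ is a barrier for $\pm x$, and $e^{\eta/2}$ is a growing supersolution. So $Y=e^\eta x$ is bounded, with all its derivatives. Differentiating in $\eta$, we see that $Z=Y_\eta|_{\zeta=0}-Y_\eta$ satisfies
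\[
\big(\mathcal P-2(1-k_\alpha^2)\big)Z=O(e^{-\eta}),\qquad Z=0\text{ on }\Gamma.
\]
As $\bar c\to0$, \eqref{tilde} shows that $Z$ converges smoothly, locally in $\eta>2$, to $2U+O(e^{-\eta}\zeta)$. By Lemma \ref{grad} we can fix $\eta_0$ so large that $Z\ge2e^{-0.8\eta_0}\zeta$ at $\eta_0$ for small $\bar c$, and that \eqref{sub} dominates the error $O(e^{-\eta})$. Comparison gives $Z\ge e^{-0.8\eta}\zeta$ for $\eta\ge\eta_0$.

As $\eta\to\infty$ we have $\eps\tilde A\to\zeta k_\alpha$ and $\eps\tilde B\to k_\alpha$. These limits satisfy
\[
(\zeta k_\alpha^2)_\chi=-k_\alpha^2(1+\zeta^2-2\zeta\cos\psi_\alpha)/s ,
\]
which says that their slack is zero. So $\eps\tilde S=O(e^{-\eta})$ in $C^2$ as a function of $\zeta$. On $\Gamma$ we have $\tilde A=\tilde S=0$, $h\tilde B=\sin\alpha$ and $\tilde A_\zeta=-(\cosh\eta\,\tilde\psi_\zeta)_\eta$. Hence there
\[
\tilde S_\zeta=\sin\alpha\,(\tilde A_\zeta-\tilde B)=\tfrac12\sin\alpha\,Z_\zeta+O(e^{-\eta}).
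\]
After increasing $\eta_0$, we get $\eps\tilde S\ge\kappa e^{-1.8\eta}\zeta-Ke^{-\eta}\zeta^2\ge-K'e^{-\eta/5}\zeta^3$.
\end{proof}

\begin{proposition}\label{neck}
There is $m_*>0$ such that, wherever $\eta\ge3$ and $m_1\le m_*$,
\[
m_2(\kappa-K\zeta)\le\eps(A-\tilde A)\le Km_2,\qquad\eps S\ge\eps\tilde S+m_2(\kappa-K\zeta^3).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{est}, $u>c$ and $u(u^2-c^2)\approx\iota$. So $u\approx m_1$ and $\eps F''\approx1/m_2$. We work in a thin box $|\eta-\eta_0|<\frac12$, $\zeta<\zeta_0$, with $Z=A/\cosh\eta_0$. By \eqref{Aeq}, $Z$ solves an elliptic equation with bounded nonnegative right side, and $Z_\chi+\eps F''Z=0$ on $\Gamma$. It is bounded, by (LP). On $\zeta=\zeta_0$ it is bounded below, because $A$ is close to $A_0$ there. The barriers
\[
\kappa_1\big(\kappa_2m_2+\zeta+K_3\zeta^2-(\eta-\eta_0)^2\big)\le Z\le K_1\big(K_2m_2+\zeta-K_3\zeta^2+(\eta-\eta_0)^2\big)
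\]
give $\eps A\approx m_2$ on $\Gamma$. (One chooses $K_3$, then $\zeta_0$, then the other constants.)

On $\Gamma$ we have $\tilde A=0$. By \eqref{Aeq} and \eqref{tilde}, $\eps(A-\tilde A)$ solves an equation with right side $O(m_2)$. So it is $O(m_2)$ by (LP), and at least $m_2(\kappa-K\zeta)$ by a standard boundary barrier. Moreover $\eps|B-\tilde B|+\eps|j-\tilde j|\lesssim m_2$ and $\eps|\tilde A|\lesssim\zeta$. Hence $\eps(S-\tilde S)\ge m_2(\kappa-K\zeta)\ge m_2(\frac12\kappa-K'\zeta^3)$.
\end{proof}

\section{The boojum core}

\begin{proposition}\label{core}
Every sequence with $\bar c\to0$ has a subsequence with the following property. For each $M\ge1$ there is $\delta_M>0$ such that, eventually, $S\ge\delta_MhAB$ for $\eta\ge\ln(w/M)$, and $\eps hAB\ge\delta_M$ for $0\le\eta-\ln(w/M)\le1$.
\end{proposition}

\begin{proof}
We dilate by $w$ about the north pole. Since $|\psi|\lesssim w\rho$, a subsequence converges smoothly on compact subsets of the closed half-space $\{y\ge0\}$. In this proof $\psi$ is the limit, $\nabla$ is the Euclidean gradient, $(\rho,y)=R(s,\zeta)$, and $u=\cos\psi$. The limit solves \eqref{EL} with $F=u^4/4$, so $-\psi_y=u^3\sin\psi$ on $y=0$. Also $0\le\psi\le\arctan\frac\rho{1+y}\le\chi$. Put
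\[
\Phi=\ln\tan\tfrac\psi2,\qquad a=\rho\Phi_\rho,\qquad b=s\Phi_\chi,\qquad\text{so that}\quad\Delta_3\Phi+u(|\nabla\Phi|^2-\rho^{-2})=0 .
\]
By Lemma \ref{est} and Proposition \ref{neck}, the functions $a-\zeta$, $b-1$, $R\psi_R/s$ and $(\psi-\chi)/s$ tend to zero uniformly as $R\to\infty$. By the strong maximum principle and \eqref{Aeq}, $\psi/\rho>0$ and $a>0$. On the axis $a=b=1$. At the origin $a\to1$ and $b-\zeta\to0$.

\emph{Step 1: $\psi_y\le0\le\psi_R$.} The operator $L=-\Delta_3+\rho^{-2}\cos2\psi$ annihilates $\psi_y$ and $R\psi_R$, and $Ls\ge0$ because $\psi\le\chi$. The quotients $\psi_y/s$ and $R\psi_R/s$ have the stated signs on $y=0$, and tend to zero at the origin and at infinity. The maximum principle applies.

\emph{Step 2: $a\le1$.} With $\mathcal M=\rho^2(\Delta_3+2u\nabla\Phi\cdot\nabla)-2\rho\partial_\rho$ we have
\begin{equation}\label{aeq}
\mathcal Ma=(1-u^2)\,a\,(\rho^2|\nabla\Phi|^2-1)+2u(a^2-1).
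\end{equation}
This excludes an interior maximum above $1$. A boundary maximum is excluded by $a_y=3u^2(1-u^2)a>0$.

\emph{Step 3: $b\le1$.} With $t=\ln R$ the equation for $\Phi$ reads
\begin{equation}\label{beq}
\Phi_{tt}+\Phi_t+b_\chi/s+u\big(\Phi_t^2+(b^2-1)/s^2\big)=0 .
\end{equation}
Applying $s\partial_\chi$, we get at an interior critical point of $b$
\[
b_{tt}+b_{\chi\chi}=(1-u^2)\,b\,\big(\Phi_t^2+(b^2-1)/s^2\big)+2u\zeta(b^2-1)/s^2 ,
\]
so there is no interior maximum above $1$. On the boundary $b=e^tu^3$ and $\Phi_t=-u_t/(1-u^2)$. At a boundary maximum $u_t/u=-\frac13$ and $(u_t/u)_t\le0$, whence
\[
\Phi_{tt}+\Phi_t+u\Phi_t^2\ge\frac{2u}{9(1-u^2)}>0 .
\]
If $b>1$ there, \eqref{beq} gives $b_\chi<0$, which is impossible at a maximum.

\emph{Step 4: $a\ge\zeta$.} Otherwise $a-\zeta$ has a negative interior minimum. By Step 1, $0\le-\rho\Phi_y\le as/\zeta$, so $\rho|\nabla\Phi|\le a/\zeta<1$ at that point. Since $\mathcal M\zeta=-2us^2b$, \eqref{aeq} gives $\mathcal M(a-\zeta)\le2u(a^2-1+s^2b)<0$, a contradiction.

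\emph{Step 5: $R\psi_R\le\sin\vartheta$, where $\vartheta=\chi-\psi$.} We have
\[
L\sin\vartheta=\sin\vartheta\big(|\nabla\vartheta|^2+\rho^{-2}\sin\vartheta\sin(\chi+\psi)\big)\ge0 .
\]
So if $Z=R\psi_R-\sin\vartheta$ is positive somewhere, $Z/s$ has a positive maximum on $y=0$. There $a\sin\psi>u$, so $\sin^2\psi>\frac12$ and $F''>0$. Thus $-Z_y+F''Z>0$. But the boundary condition and $\rho u^3=b\le1$ give
\[
-Z_y+F''Z=(u^3-\rho^{-1})\sin\psi+u^3(1-3\sin^2\psi)<0 .
\]

\emph{Step 6: $a+\zeta<2u$ off the axis.} Let $k=\sin\psi/s$. If $k\le\frac23$, then $1-u\le\frac49(1-\zeta)$ and Step 2 suffices. Let $k>\frac23$. We have $a=\zeta b+s^2R\psi_R/\sin\psi$ and $u-\zeta=s(1+k)\tan\frac\vartheta2$. Steps 3 and 5 give
\[
a-\zeta\le\frac{s\sin\vartheta}k\le\frac{2(u-\zeta)}{k(1+k)}<2(u-\zeta).
\]

\emph{Step 7: Conclusion.} Let $W=R\rho^{-2}\sin^2\psi$. The limits of $hAB/w$ and $j/w$ are $Wa$ and $j_\infty=W(a^2+1-2au)/s$. By Steps 3, 4 and 6,
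\[
j_\infty+(W\zeta)_\chi=\frac Ws\big[(a-\zeta)(a+\zeta-2u)+2\zeta u(b-1)\big]\le0 ,
\]
with strict inequality on the boundary. Hence $(Wa)^{-1}\int_\chi^{\pi/2}j_\infty\,d\chi'<1$ everywhere. This ratio is continuous on the closed half-space and vanishes at the origin. It is the locally uniform limit of $1-S/(hAB)$, and the proposition follows.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The convergence statements follow from Lemma \ref{est}, since $m_2/c\le\iota/c^3$. For the rest, take any sequence with $w\to\infty$ and $c\ln w\to0$, so that $\bar c\ln w\to0$, and pass to the subsequence of Proposition \ref{core}. By Proposition \ref{field} it suffices to construct $X$ satisfying \eqref{cal} for all late terms.

Let $t_0$ be the $\eta$-component of $X_0$. Both $\eps t_0$ and $\eps\partial_\eta t_0$ equal $-(0.08+O(\eps))\zeta^2s$. By Lemma \ref{cone} and Proposition \ref{neck} we can fix $\eta_1>4$ and $M_0$ so large that the error $O(\eps)$ is below $0.001$ and
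\begin{equation}\label{mid}
\eps hAB\ge0.9\,\zeta,\qquad\eps S\ge-0.001\,\zeta^3\qquad\text{for }\eta_1\le\eta\le\eta_3:=\ln(w/M_0).
\end{equation}

\emph{Step 1: The region $\eta\le\eta_1$, which contains the ring.} Here $|\psi-\psi_0|\lesssim\bar c$. Near $\Gamma$ the function $A-A_0$ solves an equation with right side $O(\bar c)$. It is even in $\eta$ and nonnegative on $\Gamma$. By (LP) and a boundary barrier, $A-A_0\ge-K\bar c\,\zeta$. So $A\ge(1-o(1))A_0$, and Proposition \ref{bip} gives $|X_0|\le(1-\kappa)hAB$.

Let $d=\frac\pi2-\chi$. Elliptic estimates at scale $1/w$ give $A\lesssim w$, and therefore $|A-A_0|\lesssim\bar c/(d+w^{-2})$. Since $A^2-A_0^2\le2A(A-A_0)$,
\begin{equation}\label{excess}
j-j_0\le\frac{K\bar c\,A}{d+w^{-2}}+o(1).
\end{equation}
Harnack's inequality, \eqref{Aeq} and $A\gtrsim d$ give $|\nabla A|+|\dv\nabla A|\lesssim A/d$. For a large constant $K'$, let $\varphi(d)$ solve
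\[
\varphi''=K'\Big(\frac{\bar c}{d+w^{-2}}+\varphi'\Big),\qquad\varphi(0)=\varphi'(0)=0 .
\]
Then $\varphi/d\le\varphi'\lesssim\bar c\ln w\to0$. This is the only place where the size of $c\ln w$ matters. The field $X_1=\varphi\nabla A-A\nabla\varphi$ satisfies $|X_1|=o(1)A$, and $-\dv X_1=A\varphi''-\varphi\dv\nabla A$ dominates the first term in \eqref{excess}.

Let $f(\eta)$ be a cutoff equal to $1$ for $\eta\le3$ and to $0$ for $\eta\ge4$. For $3\le\eta\le\eta_1$ we have $A\to A_0$ uniformly, by Proposition \ref{neck} and \eqref{tilde}. Thus $\mathcal R=\big(j+\dv(X_0+fX_1)\big)_+$ tends to zero uniformly for $\eta\le\eta_1$. The field
\[
X=X_0+fX_1+\Big(\int_\chi^{\pi/2}\mathcal R\,d\chi'\Big)e_\chi
\]
satisfies \eqref{cal} there, because the last two terms are $o(1)A$. Its normal component vanishes on $\eta=0$ and on $\zeta=0$.

\emph{Step 2: The region $\eta>\eta_1$.} Let $\eta_2=\ln(w/M)$, with $M\gg M_0$ to be chosen. Let $k(\eta)$ equal $1$ for $\eta\le\eta_2$, equal $e^{-(\eta-\eta_2)/2}$ on $[\eta_2,\eta_3]$, decrease linearly to $0$ on $[\eta_3,\eta_3+1]$, and vanish afterwards. Put
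\[
t=kt_0,\qquad G=-\int_\chi^{\pi/2}t_\eta\,d\chi',\qquad X=t\,e_\eta+(hAB-S-G)\,e_\chi .
\]
Then $-\dv X=j$, $X=0$ on $\Gamma$, and the $\eta$-component is continuous across $\eta=\eta_1$.

For $\eta\ge\eta_3$, Proposition \ref{core} gives $|X|\le(1-\frac12\delta_{M_0})hAB$ provided $k(\eta_3)=(M_0/M)^{1/2}$ is small enough. This fixes $M$.

On $[\eta_1,\eta_3]$ we have $-k/2\le k'\le0$, and so
\[
0.012\,k\zeta^3\le\eps G\le0.03\,k\zeta^3,\qquad(\eps t)^2\le0.007\,k\zeta^4 .
\]
Hence $\eps(S+G)\ge0.011\,k\zeta^3$. This follows from \eqref{mid} when $\eta\le\eta_2$, and from Proposition \ref{core} when $\eta\ge\eta_2$. If $\zeta>0$ and $X\cdot e_\chi\ge0$, then
\[
(hAB)^2-|X|^2\ge hAB(S+G)-t^2>0 .
\]
If $X\cdot e_\chi<0$, then $|X|\le G+|t|<hAB$, because $j\ge0$. On $\Gamma$ we have $|X|=0<hAB$. By compactness \eqref{cal} holds on $[\eta_1,\eta_3]$ with some $\delta>0$, which may depend on $c$ and $w$.
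\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume $c\ln w\ge1$, so that $w^{-1/3}\le c$. Gradients are now Euclidean. Let $E_0=\frac12\int_\Omega|\nabla n_0|^2$. For $c=0$ the minimizer is known by (a), and $\vartheta=\psi-\psi_0$ satisfies $|\vartheta|\lesssim(wh)^{-1/3}$. We expand the energy about $\psi_0$, using $|\nabla\psi_0|\lesssim1/h$ and $\rho^{-2}\cos2\chi\ge-h^{-2}$:
\begin{equation}\label{planar}
\min E_{0,w}\ge E_0-K\int_\Gamma\frac{|\vartheta|}h-K\int_\Omega\frac{\vartheta^2}{h^2}\ge E_0-Kw^{-1/3}.
\end{equation}

For a general $n$, let $\theta\in[0,\pi]$ be its angle with $\omega=x/r$. Let $k(r)$ be a cutoff equal to $0$ for $r\le\frac12$ and to $1$ for $r\ge\frac34$. Given a Lipschitz $\tau$ with $|\tau(\theta)|\lesssim c\sin\theta$, let $\tilde n$ be obtained by turning $n$, in the plane of $\omega$ and $n$, to the angle $\tilde\theta=\theta-k\tau(\theta)$. We use \eqref{frame}, and integrate the cross term $e\cdot\nabla_S(k\tau)$ by parts. Since $|\sin\theta\,\varpi|\lesssim1+|\nabla n|$ for $r\ge\frac12$,
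\[
\int_\Omega\big(|\nabla\tilde n|^2-|\nabla n|^2\big)=\int_\Omega\big(|\nabla\tilde\theta|^2-|\nabla\theta|^2\big)+O(c)\Big(1+\int_\Omega|\nabla n|^2\Big).
\]
Taking $n=n_0$ and $\tau=(\frac\pi2-\alpha)\sin\theta$ gives $\min E_{c,w}\le E_0+Kc$.

Now let $n$ be a minimizer. Take $\tau=\theta-\frac\pi2$ on $[\alpha,\pi-\alpha]$, extended linearly to vanish at $0$ and $\pi$. On $\Gamma$ we then have $|\tilde n\cdot\nu|\lesssim(|n\cdot\nu|-c)_+$. Let $g$ be the truncation of $n\cdot\omega/c$ to $[-1,1]$. Then
\[
E_{c,w}(n)\ge E_{0,\kappa w}(\tilde n)+\frac{c^2}2\int_{r>3/4}|\nabla g|^2+\frac{wc^4}4\int_\Gamma(1-g^2)^2-Kc .
\]
Let $\varsigma=1$ where $n\cdot\nu\ge0$ and $\varsigma=-1$ elsewhere on $\Gamma$. By \eqref{planar} and the upper bound,
\[
\|g\|_{H^{1/2}(\Gamma)}^2\lesssim c^{-1},\qquad\|g-\varsigma\|_{L^2(\Gamma)}^2\lesssim(wc^3)^{-1}\lesssim w^{-1/2}.
\]
Let $m$ be the smaller of the two areas in (b). We may assume $m\ge w^{-1/8}$. Let $\mathcal D_t(f)$ be the average of $\|f-f\circ R\|_{L^2(\Gamma)}^2$ over the rotations $R$ of angle at most $t$. The quantity $\|\varsigma-\varsigma\circ R\|_2^2=2\|\varsigma-\varsigma\circ R\|_1$ is subadditive in $R$. Applying this to $R^{\lceil\pi/t\rceil}$ gives $\mathcal D_t(\varsigma)\gtrsim t\,\mathcal D_\pi(\varsigma)\gtrsim tm$. Hence $\mathcal D_t(g)\gtrsim tm$ for $w^{-1/4}\le t\le1$, and
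\[
m\ln w\lesssim\int_0^1\mathcal D_t(g)\,\frac{dt}{t^2}\lesssim\|g\|_{H^{1/2}(\Gamma)}^2\lesssim\frac1c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{LdG}]
The tensor $n\otimes n-\frac13I$ has energy $E_{c,w}(n)$, so the energy of $Q_\epsilon$ is at most $E_{c,w}(n_*)$. Any weak $H^1$ limit takes values in the zero set of $f_{LdG}$. On a simply connected domain such a field equals $n\otimes n-\frac13I$ for some $n\in H^1(\Omega;\Sp^2)$ \cite{BZ}. By lower semicontinuity $n$ minimizes $E_{c,w}$ and the Dirichlet integrals converge. So the convergence is strong, and Theorem \ref{main}(a) identifies $n$.
\end{proof}

\end{document}
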